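\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cq}{{\cal Q}}
\newcommand{\cm}{{\cal M}}
\newcommand{\cf}{{\cal F}}
\newcommand{\cv}{{\cal V}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cah}{{\cal H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\step}[1]{\par\bigskip\noindent{\it #1}\par\nobreak\smallskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf When Can One Quantize First?\\[3pt]
Equivalence and Propagators for Non-Compact Gauge Orbits}

\vspace{24pt}
\underline{ABSTRACT}
\end{center}

Dirac and reduced quantization are compared for first class systems with linear constraints and a quadratic Hamiltonian, assuming only that configuration space carries a complete metric compatible with the Lagrangian. When the orbit space is a manifold, a complete compatible metric is constructed for which the reduced propagator is a single orbit integral of the full propagator. Unless the orbits are lines, they all acquire unit volume and the two quantum theories are unitarily equivalent, domains included. This removes the consistency and finite volume hypotheses from the propagator formula of Ord\'o\~nez and Pons. For an arbitrary orbit space it is shown that, if one orbit has non-compact closure, the difference between the two Hamiltonians can be prescribed at will by a complete metric, and in particular made zero. Geometrically, a Riemannian foliation of a complete manifold with an unbounded leaf admits a complete bundle-like metric with any given mean curvature. Hence the cohomological obstruction known for compact manifolds occurs only for bounded orbits. Coset spaces of non-compact Lie groups are treated as an application.

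\section{Introduction}

A gauge system may be quantized after its constraints have been solved, or it may be quantized as it stands, with the constraints imposed on the states. For constraints linear in the momenta the two Hamiltonians generally differ, and the second procedure, which is Dirac's, need not even be consistent \cite{Ku,Kun}.

Ord\'o\~nez and Pons \cite{OP} observed that the Lagrangian does not determine the metric $M$ on configuration space which Dirac's method requires. They assumed that $M$ gives a consistent quantization and orbits of finite volume, and expressed the Dirac propagator as a double orbit average of the full one (their eq.~(5.25)). They proved agreement with the reduced theory for coset spaces of compact groups. The existence of a suitable $M$ in general, the domains of the operators and the case of non-compact groups were left open.

The strongest related results are found in the theory of Riemannian foliations. The two Laplacians agree exactly when the orbits are minimal submanifolds \cite{Wa}, and Dirac's method is consistent exactly when their mean curvature is gauge invariant. Kernels and spectra for a \emph{given} metric have been studied extensively \cite{PR,BDN,Po}. The \emph{existence} of a good metric is settled on compact manifolds: a consistent one always exists \cite{Do}, and a minimal one exists if and only if a cohomology class, the \'Alvarez class, vanishes \cite{Ma,Al}.

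Less is known on non-compact manifolds. The compact theory extends to foliations that embed suitably in compact singular ones \cite{RSW}, but in general a gauge invariant mean curvature need not be closed \cite{CE}. Nozawa and Royo Prieto \cite{NR} settled the case of one-dimensional orbits. For any dimension, and under a weaker completeness hypothesis than ours, Nozawa \cite{No} obtains a consistent metric, and a minimal one when a certain flat line bundle has holonomy in $\{\pm1\}$. He shows by example that this condition is not necessary. His theorems do not assert that the new metric is complete, which is the property that gives a unique quantum evolution. Complete compatible metrics on arbitrary fibre bundles were constructed by del Hoyo \cite{dH}, without control of volumes or mean curvature.

We obtain completeness and equivalence together. After fixing the setting (sections 2 and 3), we prove the propagator formula and the unitary equivalence when the orbit space is a manifold (statement A, section 4). We then drop all assumptions on the orbit space and prescribe the mean curvature of unbounded orbits (statement B, section 5). To our knowledge both statements are new. Combined with known results on bounded orbits, they give a necessary and sufficient condition for equivalence (section 6). Coset spaces and an example follow in sections 7 and 8, and section 9 contains the conclusions.

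\section{The Lagrangian and Hamiltonian setting}

Let $\cq$ be a connected manifold of dimension $N$ without boundary; all data are smooth. As in \cite{OP} we take
\begin{equation}
L=\tfrac12\,G_{AB}\dot Q^A\dot Q^B-V ,
\end{equation}
with $G$ positive semidefinite of constant rank $n$, and $k=N-n\ge1$. The system is first class when every null vector field $U$ of $G$ satisfies
\begin{equation}
{\cal L}_UG=0,\qquad UV=0 , \label{first}
\end{equation}
which we assume. The null vectors then form an integrable distribution $\cf$, whose leaves are the gauge orbits. In local adapted coordinates $(q^a,q^\alpha)$ the orbits are given by $q^a=\text{const}$, and $G=g_{ab}(q^c)\,dq^adq^b$. Thus $g$ is a metric on $\nu=T\cq/\cf$. A function, or a section of $\nu$ or $\nu^*$, is \emph{gauge invariant} if its components depend locally on the $q^a$ alone.

The Hamiltonian is $\frac12M^{AB}P_AP_B+V$, where $M$ is subject only to
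\begin{equation}
M^{AB}G_{AC}G_{BD}=G_{CD}, \label{adm}
\end{equation}
that is, $M^{ab}=g^{ab}$. A Riemannian metric obeying (\ref{adm}) will be called \emph{admissible}; it is a bundle-like metric with transverse part $g$. It amounts to two independent choices. One is a metric $\gamma$ along the orbits. The other is a horizontal lift $\sigma:\nu\to T\cq$, whose image is declared orthogonal to the orbits. For any function $f$,
\begin{equation}
|df|^2_M=|df\circ\sigma|_g^2+|d_\cf f|^2_\gamma , \label{norm}
\end{equation}
where $d_\cf f$ is the restriction of $df$ to $\cf$. The volume element $\mu=\vol_g\,\vol_\gamma$ does not depend on $\sigma$.

We call the system \emph{complete} if some admissible metric $M_0$ is complete. This is automatic for compact $\cq$, and {\it we assume it throughout}. We call the system \emph{regular} if the orbit space is a manifold $\cm$ and the projection $\pi:\cq\to\cm$ is a submersion. In that case $(\cm,g)$ is complete and $\pi$ is a locally trivial bundle, by Hermann's theorem \cite{He}.

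\section{Reduce first versus quantize first}

The two procedures lead to the operators
\begin{equation}
\hat h=-\tfrac12\Delta_g+V,\qquad \hat H=-\tfrac12\Delta_M+V .
\end{equation}
To compare them, define a section $\kappa$ of $\nu^*$ by
\begin{equation}
\dv_\mu(\sigma X)=\dv_gX-\kappa(X), \label{kappa}
\end{equation}
for local gauge invariant sections $X$ of $\nu$. This is the mean curvature form of the orbits: the flow of $\sigma X$ changes $\vol_\gamma$ at the relative rate $-\kappa(X)$. The gradient of a local gauge invariant function $f$ is $\sigma\nabla_gf$, so that
\begin{equation}
\hat Hf=\hat hf+\tfrac12\,g^{ab}\kappa_a\partial_bf . \label{diff}
\end{equation}
The quantum first class condition (eq.~(6.4) of \cite{OP}) says that $\hat H$ preserves such functions. Therefore {\it Dirac's method is consistent if and only if $\kappa$ is gauge invariant, and the two differential operators agree if and only if $\kappa=0$.}

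We will need the dependence of $\kappa$ on $M$. For a bundle map $J:\nu\to\cf$ and gauge invariant $X$, put $(DJ)(X)=\dv_\mu(JX)$. Since $JX$ is tangent to the orbits, this equals its divergence along the orbits, and $DJ$ is a section of $\nu^*$. Equation (\ref{kappa}) shows that
\begin{equation}
\gamma\to e^{2\psi/k}\gamma,\quad\sigma\to\sigma+e^{-\psi}J
\qquad\text{gives}\qquad
\kappa\to\kappa-d\psi\circ\sigma-e^{-\psi}DJ , \label{change}
\end{equation}
with $D$ computed in the old metric. Correcting $\kappa$ by divergences along the orbits is the mechanism behind Haefliger's criterion for minimality \cite{Ha}. The difficulty here is to do so without losing completeness.

Whenever Hilbert spaces are involved we take $V$ bounded below. On a complete manifold $-\frac12\Delta+V$ is then essentially self-adjoint on $C_c^\infty$ \cite{Ch}. Its domain therefore consists of all square integrable functions whose image, in the sense of distributions, is square integrable. For a regular system we write $\cah_r=L^2(\cm,\vol_g)$ and $\cah=L^2(\cq,\mu)$. The physical subspace $\cah_p\subset\cah$ consists of the functions that are constant on the orbits.

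\section{The propagator for orbits of any topology}

Let $K$ and $K_r$ be the kernels of $e^{-it\hat H}$ and $e^{-it\hat h}$. In this section we prove the following.

\medskip\noindent
{\bf A.} {\it Every complete regular system with $V$ bounded below has a complete admissible metric for which $\kappa=0$ and}
\begin{equation}
K_r\big(q',\pi(x);t\big)=\int_{\pi^{-1}(q')}K(x',x;t)\;\vol_\gamma(x') . \label{prop}
\end{equation}
{\it Unless the orbits are diffeomorphic to $\R$, the metric can be chosen so that every orbit has volume one. Then $f\mapsto f\circ\pi$ is a unitary map of $\cah_r$ onto $\cah_p$, and it carries the self-adjoint operator $\hat h$ into the restriction of $\hat H$.}

\medskip
Equation (\ref{prop}) is to be smeared in $x$ with a test function. The integral then converges absolutely for almost every $q'$. The exception is unavoidable, since a closed non-compact curve has infinite length in any complete metric.

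Let $S$ be the typical orbit. We first suppose that $S$ is non-compact and $k\ge2$. Following del Hoyo \cite{dH}, we will secure completeness by erecting infinitely many walls on which the metric is a product. The additional task is to keep the volume between the walls independent of the orbit. The bookkeeping is akin to that of \cite{GS,PT}.

\step{THE WALLS}

Choose locally finite open covers $\{W'_i\}$, $\{W_i\}$, $\{U_i\}$ of $\cm$ with $\overline{W'_i}\subset W_i$ and $\overline W_i\subset U_i$, such that $\overline U_i$ is compact and the bundle is trivialized near it. Let $i(1),i(2),\dots$ be a sequence in which every index occurs infinitely often.

We select inductively compact connected domains $D_m\subset S$ with smooth boundary, which exhaust $S$, and two-sided collars $A_m=\partial D_m\times[-1,1]$ with collar coordinate $u$. Through the trivialization $i(m)$, these are subsets of every orbit over $\overline U_{i(m)}$. Let $P_m\supset D_m\cup A_m$ be a compact set which contains, for each component $E$ of $S\setminus D_m$, paths in $\overline E$ joining all the components of $\partial E$. We require
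\begin{equation}
P_l\subset D_m\setminus A_m\quad\text{in every orbit over }\overline U_{i(l)}\cap\overline U_{i(m)},\qquad l<m . \label{nest}
\end{equation}
At each stage this asks only that $D_m\setminus A_m$ contain a given compact set, so it can be arranged.

For $l<m$ and a component $E$ of $S\setminus D_l$, the set $\overline E\cap D_m$ is connected. Indeed, a path in $D_m$ from one of its points to $D_l$ must reach $\partial E$, and the components of $\partial E$ are joined within $\overline E\cap P_l$.

Let $e_m\ge1$ be the number of components of $S\setminus D_m$, which is finite, and put
\begin{equation}
v_0=1,\qquad v_m=\frac{v_{m-1}}{4e_m}. \label{vm}
\end{equation}
Give $A_m$ the product of $du^2$ with a metric on $\partial D_m$. Since $k\ge2$, we can scale the latter so that $A_m$ has volume at most $v_m/4$.

\step{THE MEASURES}

We now construct $\gamma$ with two properties:
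\begin{enumerate}
\item[a)] every orbit has volume one;
\item[b)] over $\overline W_{i(m)}$, $\gamma$ is the chosen metric on $A_m$, and each component of $S\setminus D_m$ has volume $v_m$.
\end{enumerate}
Fix $q_0\in\cm$, and call $i$ \emph{active} if $q_0\in\overline W_i$. Take a closed ball $B$ around $q_0$ which lies in $U_i$ for all active $i$ and misses the other $\overline W_i$. Let $m_1<m_2<\cdots$ be the integers with $i(m)$ active, and set $m_0=0$.

The hypersurfaces $\partial D_{m_j}$ cut each orbit over $B$ into compact connected \emph{chambers}, which form smooth bundles over $B$. A chamber has the form $\overline E\cap D_{m_{j+1}}$, with $E$ a component of $S\setminus D_{m_j}$, or $E=S$ if $j=0$. We assign to it the volume
\begin{equation}
v_{m_j}-e(E)\,v_{m_{j+1}}, \label{chamber}
\end{equation}
where $e(E)$ counts the components of $S\setminus D_{m_{j+1}}$ inside $E$. By (\ref{vm}) this is at least $3v_{m_j}/4$, while the collars occupy at most $v_{m_j}/2$ of the chamber.

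Extend the collar metrics smoothly to the chamber in any way. Let $0\le\beta\le1$ vanish on the collars and equal one outside a neighbourhood of them, so thin that $1-\beta$ has integral less than $3v_{m_j}/4$ on the chamber for all $q\in B$. Rescale the metric conformally so that its volume element is multiplied by $1-\beta+c(q)\beta$. The requirement (\ref{chamber}) is a linear equation for $c(q)$, whose solution is smooth and positive. Sums of the numbers (\ref{chamber}) telescope, and $e_mv_m\to0$. Hence we have a metric $\gamma_B$ satisfying a) and b) over $B$.

Let $\{\lambda_B\}$ be a partition of unity on $\cm$ subordinate to such balls. Define $\gamma$ as the metric conformal to $\sum\lambda_B\gamma_B$ whose volume element is $\sum\lambda_B\vol_{\gamma_B}$. Whenever $B$ meets $\overline W_i$, the index $i$ is active for $B$. So a) and b) hold everywhere.

\step{THE DYNAMICS}

Keeping $\gamma$ fixed, we look for $\sigma$. Choose the balls $B$ and the active indices anew, with $(W'_i,W_i)$ in place of $(W_i,U_i)$. By a) and b), every chamber has constant volume over $B$.

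Take a lift $\sigma_B$ over $B$ which on each active collar is the product lift of the corresponding trivialization. Its form $\kappa_B$ vanishes on these collars. The flow of $\sigma_B\partial_a$ carries chambers to chambers, so that
\begin{equation}
\int_{\rm chamber}\kappa_B(\partial_a)\,\vol_\gamma=-\partial_a(\text{volume of the chamber})=0 .
\end{equation}
On a connected manifold, a compactly supported density of zero integral is the divergence of a compactly supported vector density. The latter can be chosen smoothly in parameters if the supports stay in a fixed compact set \cite{Mo}. We trivialize the chambers by radial transport with $\sigma_B$, and apply this fact to each chamber with the half collars $|u|\le\frac12$ removed. The result is a smooth $J$ which vanishes on the half collars and satisfies $DJ=\kappa_B$. By (\ref{change}), the lift $\sigma_B+J$ has $\kappa=0$.

We patch these lifts with a partition of unity on $\cm$. Since $D$ commutes with multiplication by gauge invariant functions, we still have $\kappa=0$. Moreover, over $W'_{i(m)}$ the resulting metric $M$ is a Riemannian product on the half collar of $\partial D_m$.

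This metric is complete. A curve of finite length projects to a curve of finite length in $\cm$, which converges. The tail of the curve therefore lies over one $W'_i$. There each passage through a half collar with $i(m)=i$ costs length at least one. So the tail stays in a compact set $\overline{W'_i}\times D_m$.

If $S$ is compact no walls are needed. We normalize the volumes and treat the whole orbit as one chamber. Completeness holds because $\pi$ is proper.

\step{THE PROPAGATOR}

By a), the map $\iota f=f\circ\pi$ is unitary from $\cah_r$ onto $\cah_p$. Its adjoint $\iota^*:\cah\to\cah_r$ is integration over the orbits. For $f\in C_c^\infty(\cm)$, equation (\ref{diff}) gives $\hat H\iota f=\iota\hat hf$, which is square integrable. Although $\iota f$ need not have compact support, completeness of $M$ places it in the domain of $\hat H$.

Since $C_c^\infty(\cm)$ is a core for $\hat h$, the identity $\hat H\iota=\iota\hat h$ extends to the whole domain of $\hat h$. Hence $(\hat H-\zeta)^{-1}\iota=\iota(\hat h-\zeta)^{-1}$ for non-real $\zeta$. This proves the unitary equivalence, and the spectral theorem gives
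\begin{equation}
\iota^*e^{-it\hat H}=e^{-it\hat h}\,\iota^* . \label{inter}
\end{equation}
In terms of kernels, (\ref{inter}) is (\ref{prop}). The smeared integral converges because square integrable functions on an orbit of finite volume are integrable. Averaging (\ref{prop}) over the orbit of $x$ gives the double integral of \cite{OP}, which is thereby identified with the \emph{reduced} propagator.

There remains $S=\R$. Choose a section of $\pi$, and let $z$ be the $M_0$ arc length along the orbit measured from it. This coordinate ranges over $\R$ and is defined up to sign. The metric $M=g+dz^2$ is complete and has $\kappa=0$, as in \cite{NR}. On the double cover where the sign is fixed, $e^{-it\hat H}=e^{-it\hat h}\otimes e^{it\partial_z^2/2}$. The second factor preserves Schwartz functions and their integrals over $z$, so (\ref{prop}) holds again. This completes the proof of A.

\medskip
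We can now also list all the theories which satisfy the hypotheses of \cite{OP} with a complete metric. Suppose $M$ is complete and consistent, with finite orbit volumes $\cv(q)$. For compactly supported $X$ on $\cm$, the flow of $\sigma X$ is complete and multiplies $\vol_\gamma$ by a factor constant on each orbit. Hence $\cv$ is smooth and $\kappa=-d\log\cv$. The map $f\mapsto\cv^{1/2}f$ then turns the Dirac Hamiltonian into the familiar operator (cf.\ \cite{Kun,Po})
\begin{equation}
\hat h+\tfrac12\,\cv^{-1/2}\big(\Delta_g\cv^{1/2}\big) .
\end{equation}
Conversely, {\it if the orbits are not lines, every smooth $\cv>0$ occurs.} It suffices to multiply our $\gamma$ by $\cv^{2/k}$. The proof of completeness survives because $\cv$ has a positive minimum on each $\overline{W'_i}$.

\section{Quantum first class condition for unbounded orbits}

We now allow any orbit space; the orbits may for instance be dense. An orbit is \emph{unbounded} if its closure is not compact. Our aim is the following statement.

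\medskip\noindent
{\bf B.} {\it Suppose a complete system has an unbounded orbit. Then every smooth section $\kappa$ of $\nu^*$ is the mean curvature form of a complete admissible metric. Along the orbits this metric can be taken conformal to $M_0$.}

\medskip
The plan is to carry the unwanted curvature to infinity along the orbits, by means of (\ref{change}). A suitable height function will direct the flux and control completeness. Distances $d$, norms and exponentials refer to $M_0=(\gamma_0,\sigma_0)$, and $r$ is the distance from a fixed point. An \emph{orbit path} is a piecewise smooth path inside one orbit.

We use two classical properties of bundle-like metrics \cite{Re,Mol}:
\begin{enumerate}
\item[i)] a geodesic that is horizontal at one point is horizontal everywhere;
\item[ii)] if $\xi(t)$ is a horizontal vector along an orbit path, with locally constant components $\xi^a$, then $\exp\xi(t)$ is an orbit path.
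\end{enumerate}
In ii) the length of $\xi(t)$ is constant. If $x$ and $x'$ are close, a short orbit path joins $x'$ to $\exp_x\xi$ for some small horizontal $\xi$. Every point therefore has a neighbourhood with the following \emph{sliding property}. For $x,x'$ in it and any orbit path $c$ from $x$, there is an orbit path from $x'$ which stays within distance one of $c$ and ends within distance one of its end. In particular, having an unbounded orbit is a locally constant property, so all the orbits are unbounded.

We will also use twice an elementary remark. Let $f$ be bounded below and tend to infinity at infinity, and let $\Lambda$ be locally bounded on $\cq$. Then $\Lambda$ is bounded on each sublevel set of $f$. So there is a smooth convex $\Phi:\R\to\R$ with
\begin{equation}
\Phi'\ge1,\qquad \Phi'\big(f(x)-1\big)\ge\Lambda(x). \label{steep}
\end{equation}
We refer to this as taking $\Phi$ \emph{steep}. The function $F=e^\Phi$ is a convex increasing bijection of $\R$ onto $(0,\infty)$, with $F\le F'$ and $F''\ge\Phi'F'$.

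\step{ESCAPE ALONG THE ORBITS}

We claim that {\it for every $R$ there is an $R'$ such that each point with $r\ge R'$ is joined to points of arbitrarily large $r$ by orbit paths lying in $\{r>R\}$.}

Suppose this fails at points $x_j$ with $R+2<r(x_j)\to\infty$. The orbit of $x_j$ is unbounded, so failure means in particular that some orbit path from $x_j$ reaches $\{r\le R\}$. Stop it at the first point $y_j$ with $r=R+2$. After passing to a subsequence, all the $y_j$ lie in one sliding neighbourhood. Slide the reversed path from $y_j$ to $x_j$ so that it starts at $y_1$. It stays in $\{r\ge R+1\}$ and ends within distance one of $x_j$. Preceded by the path from $x_1$ to $y_1$, these paths lead from $x_1$ arbitrarily far inside $\{r>R\}$. This contradiction proves the claim.

Applying the claim successively to $R,R+1,\dots$, we find from each point with $r\ge R'$ an orbit path $c:[0,\infty)\to\{r>R\}$ with $r(c(t))\to\infty$. Any other point can first be joined to such a point within its orbit. Take as initial points a locally finite set that comes within distance one of every point of $\cq$. We obtain orbit paths $c_i:[0,\infty)\to\cq$ with
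\begin{equation}
\lim_{t\to\infty}r(c_i(t))=\infty,\qquad R_i\equiv\min_t r(c_i(t))\longrightarrow\infty\quad(i\to\infty). \label{rays}
\end{equation}

\step{THE HEIGHT FUNCTION}

Next we construct a smooth proper function $\varphi$, bounded below, such that
\begin{equation}
|d\varphi|\le4,\qquad \Delta_\cf\varphi>0\ \text{ wherever }\ d_\cf\varphi=0 . \label{height}
\end{equation}
Here $\Delta_\cf$ is the Laplacian of $\gamma_0$ along the orbits. We start from
\begin{equation}
b(x)=\sup_{i,\;t\ge0}\Big\{R_i-e^{-t}-2\sqrt{1+d(x,c_i(t))^2}\Big\}. \label{bdef}
\end{equation}
The expression in braces is at most $r(x)-d(x,c_i(t))$. By (\ref{rays}), for $x$ in a compact set only finitely many $i$ and a bounded range of $t$ matter, and the supremum is attained. The function $b$ is $2$-Lipschitz. It tends to infinity at infinity, since $b(x)\ge R_i-4$ when $d(x,c_i(0))\le1$.

Let $(i,t)$ realize the supremum at $x$. Write $c_i(t)=\exp_x\xi$ with $|\xi|=\ell=d(x,c_i(t))$. The key observation is that {\it $\xi$ is not horizontal}. If it were, by i) the geodesic would meet $c_i$ orthogonally, and the first variation formula would give
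\[
d(x,c_i(t+\tau))^2\le\ell^2+O(\tau^2),\qquad \tau\downarrow0 .
\]
This bound also holds if $\xi=0$. But $-e^{-t-\tau}$ increases to first order in $\tau$, so $(i,t)$ would not be optimal. For $x$ in a compact set the optimal data $(x,\xi,i,t)$ form a compact set. Hence the component of $\xi$ along the orbit is locally bounded away from zero.

We now touch $b$ from below by smooth functions, using Calabi's device \cite{Ca}. Put $p=\exp_x(s\xi)$ and
\begin{equation}
w_x(y)=R_i-e^{-t}-2\sqrt{1+d(y,p)^2/s+(1-s)\ell^2}-d(x,y)^2 .
\end{equation}
Here $s\in(0,1)$ is chosen locally bounded away from zero, and so small that $s\ell$ is less than half the injectivity radius at $p$. The triangle inequality gives $d(y,c_i(t))^2\le d(y,p)^2/s+(1-s)\ell^2$, with equality at $y=x$. Therefore
\begin{equation}
w_x(y)\le b(y)-d(x,y)^2,\qquad w_x(x)=b(x),\qquad \nabla w_x(x)=\frac{2\xi}{\sqrt{1+\ell^2}} . \label{touch}
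\end{equation}
Near $x$ the function $w_x$ is smooth with bounded second derivatives, locally uniformly in $x$. So there are radii $\varrho(x)\le1$, locally bounded away from zero, such that on the ball of radius $\varrho(x)$ about $x$
\begin{equation}
|dw_x|\le3,\qquad d_\cf w_x\ne0 . \label{pieces}
\end{equation}
Let $0\le\rho_x\le1$ have compact support in this ball and equal one on the ball of half the radius.

The function $\delta(y)=\inf\{\varrho(x)^2/4:\ d(x,y)\le1\}$ is locally bounded away from zero. Choose a locally finite set $\{x_j\}$ such that every $y$ has some $x_j$ at distance less than $\delta(y)/5$. Write $w_j,\rho_j$ for the corresponding functions. For that nearby $x_j$ we have $\rho_j(y)=1$, and the Lipschitz bounds give $w_j(y)>b(y)-\delta(y)$. On the other hand, if $y\in\operatorname{supp}\rho_l$ and $\rho_l(y)<1$, then (\ref{touch}) gives $w_l(y)\le b(y)-\delta(y)$. Consequently
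\[
w(y)=\max\{w_j(y):\ y\in\operatorname{supp}\rho_j\}
\]
is attained at an index with $\rho_j(y)=1$, and $w\ge b-1$.

We smooth this maximum, in the spirit of Richberg \cite{Ri}. With $F=e^\Phi$ as above, define $\varphi$ by the locally finite sum
\begin{equation}
F(\varphi)=\sum_j\rho_jF(w_j) . \label{phidef}
\end{equation}
Then $\varphi$ is smooth and $\varphi\ge w$, so it is proper and bounded below. Differentiating (\ref{phidef}) and using $F'(w_j)\le\Phi'(\varphi)F(w_j)$, we get
\begin{equation}
|d\varphi|\le3+\frac{1}{\Phi'(\varphi)}\sum_j|d\rho_j| . \label{est1}
\end{equation}
In the Laplacian of (\ref{phidef}), the terms $\rho_jF''(w_j)|d_\cf w_j|^2$ are non-negative. Retaining only the one that realizes $w$, we find
\begin{equation}
\Delta_\cf F(\varphi)\ge F'(w)\big(a\,\Phi'(w)-C\big), \label{est2}
\end{equation}
where
\[
a(y)=\min_{j:\;y\in\operatorname{supp}\rho_j}|d_\cf w_j(y)|^2,\qquad
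C=\sum_j\big(|\Delta_\cf\rho_j|+6|d\rho_j|+\rho_j|\Delta_\cf w_j|\big).
\]
Both $1/a$ and $C$ are locally bounded and independent of $\Phi$. For steep $\Phi$, the right side of (\ref{est1}) is at most $4$ and that of (\ref{est2}) is positive. Where $d_\cf\varphi=0$ we have $\Delta_\cf F(\varphi)=F'(\varphi)\Delta_\cf\varphi$, and (\ref{height}) follows.

For a single non-compact manifold, subharmonic exhaustions are due to Greene and Wu \cite{GW}. Proper functions without local maxima along the leaves enter as a hypothesis in Bertelson's work on foliations \cite{Be}. Here such a function is derived from completeness, together with a gradient bound.

\step{THE DIVERGENCE EQUATION}

Keep $\varphi$ fixed, and let $F=e^\Phi$ denote a new function of the same kind. We show that {\it if $\Phi$ is steep enough, then for every smooth section $\theta$ of $\nu^*$ with $\|\theta\|\equiv\sup|\theta|<\infty$ there is a smooth $J:\nu\to\cf$ with}
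\begin{equation}
DJ=F'(\varphi)\,\theta,\qquad |d\varphi\circ J|\le34\,\|\theta\|\,F(\varphi). \label{solve}
\end{equation}

Around every point there are adapted coordinates $(q,y,z)$, where $z$ is one of the orbit coordinates and vanishes at the point, such that
\begin{equation}
\varphi=\text{const}+z\qquad\text{or}\qquad\varphi=\varphi_0(q,y)+z^2 . \label{normal}
\end{equation}
The first form applies if $d_\cf\varphi\neq0$. Otherwise (\ref{height}) provides a direction with $\partial_z^2\varphi>0$, and the Morse lemma with parameters gives the second.

Take a locally finite family $O_1,O_2,\dots$ of such charts, relatively compact and each the product of a ball with an interval $|z|<4\epsilon_j\le\frac12$. We choose them so that the inner parts $|z|<\epsilon_j$ cover $\cq$, and so that the coordinate density $m$ of $\mu_0$ varies by at most a factor $2$ on each. Put $z_0=-4\epsilon_j$ in the first case of (\ref{normal}) and $z_0=0$ in the second. Along a $z$ line, for $z'$ between $z_0$ and $z$,
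\begin{equation}
\varphi(z)-\varphi(z')\ge(z-z')^2,\qquad
|\partial_z\varphi|\,\Big|\int_{z_0}^zF'(\varphi)\,dz'\Big|\le4F(\varphi). \label{oned}
\end{equation}
Only the last inequality, in the quadratic case, needs comment. As $F'$ is increasing, for $z>0$ we have
\[
2z\int_0^zF'(\varphi)\,dz'\le4z\int_{z/2}^zF'(\varphi)\,dz'\le4\int_{z/2}^z2z'F'(\varphi)\,dz'\le4F(\varphi(z)),
\]
and $z<0$ is symmetric.

Let $\{\chi_j\}$ be a partition of unity with compact supports in the inner parts. Let $0\le\beta_j(z)\le1$ equal one for $|z|\le2\epsilon_j$ and zero for $|z|\ge3\epsilon_j$. Define
\begin{equation}
I_j\theta=\frac1m\int_{z_0}^z\chi_j\,\theta\,F'(\varphi)\,m\,dz',\qquad
T\theta=\sum_j\beta_j\,(I_j\theta)\otimes\partial_z .
\end{equation}
The integral acts on the components $\theta_a$, and the metric $g^{ab}(q)$ is constant along it. Each term of $T\theta$ has compact support in its chart, and
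\begin{equation}
D\,T\theta=F'(\varphi)\,(\theta-{\cal E}\theta),\qquad
{\cal E}\theta=-\frac1{F'(\varphi)}\sum_j\beta_j'\,I_j\theta . \label{param}
\end{equation}

Choose $0<\eta_j\le\epsilon_j$ so that $\chi_j$ changes by at most $2^{-j}$ when $z$ changes by at most $\eta_j$. Split $I_j\theta$ into a near part, with $|z-z'|\le\eta_j$, and a far part. By (\ref{oned}),
\begin{equation}
|\partial_z\varphi|\,|I_j^{\rm near}\theta|\le8\,(\chi_j+2^{-j})\,\|\theta\|\,F(\varphi), \label{near}
\end{equation}
and the near part vanishes wherever $\beta'_j\ne0$. For the far part, (\ref{oned}) and the convexity of $F$ and $\Phi$ give
\[
|I_j^{\rm far}\theta|\le2\|\theta\|F'(\varphi-\eta_j^2)
\le\frac{4\|\theta\|}{\eta_j^2}F(\varphi-\tfrac12\eta_j^2)
\le\frac{4\|\theta\|}{\eta_j^2}\,e^{-\eta_j^2\Phi'(\varphi-1)/2}F(\varphi).
\]
The charts are locally finite and independent of $\Phi$. So by (\ref{steep}) we can arrange that on every $O_j$
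\begin{equation}
\big(|\partial_z\varphi|+|\beta_j'|\big)\,|I_j^{\rm far}\theta|\le2^{-j-1}\|\theta\|\,F(\varphi). \label{far}
\end{equation}
Summing (\ref{near}) and (\ref{far}) over $j$, and using $F\le F'$, we obtain
\begin{equation}
\|{\cal E}\theta\|\le\tfrac12\|\theta\|,\qquad|d\varphi\circ T\theta|\le17\,\|\theta\|\,F(\varphi). \label{contr}
\end{equation}

The series $\tilde\theta=\sum_{l\ge0}{\cal E}^l\theta$ thus converges, with $\|\tilde\theta\|\le2\|\theta\|$. It is in fact locally finite, and hence smooth. To see this, fix a level $\lambda$, and let $\epsilon$ be the least $\epsilon_j$ among the finitely many charts meeting $\{\varphi\le\lambda\}$. By (\ref{oned}), the value of ${\cal E}\theta$ at a point of this set involves $\theta$ only at points where $\varphi$ is lower by at least $\epsilon^2$. Since $\varphi$ is bounded below, ${\cal E}^l\theta$ vanishes on $\{\varphi\le\lambda\}$ for large $l$. By (\ref{param}) and (\ref{contr}), $J=T\tilde\theta$ satisfies (\ref{solve}).

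\step{THE METRIC}

Let $\kappa_0$ be the mean curvature form of $M_0$, and $\kappa$ the prescribed one. Take $\Phi$ so steep that (\ref{solve}) holds and $\Phi'(\varphi)\ge|\kappa_0-\kappa|$. Add a constant to $\Phi$ so that $F(\varphi)\ge1$. Solve (\ref{solve}) for
\begin{equation}
\theta=-d\varphi\circ\sigma_0+\frac{\kappa_0-\kappa}{\Phi'(\varphi)},\qquad\|\theta\|\le5,
\end{equation}
and define $M$ by
\begin{equation}
\gamma=F(\varphi)^{2/k}\gamma_0,\qquad\sigma=\sigma_0+\frac{J}{F(\varphi)} .
\end{equation}
By (\ref{change}), its mean curvature form is $\kappa_0-\Phi'(\varphi)(d\varphi\circ\sigma_0+\theta)=\kappa$. By (\ref{norm}),
\begin{equation}
|d\varphi|_M^2\le(4+34\cdot5)^2+4^2 .
\end{equation}
A metric for which a proper function has bounded gradient is complete. This proves B.

\section{Bounded orbits and the criterion for equivalence}

If one orbit is bounded then all are, and the freedom found in section 5 disappears. In the appendix we check two facts for this case. Every admissible metric is complete. Also, any two consistent metrics satisfy
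\begin{equation}
\kappa'=\kappa-d\psi \label{class}
\end{equation}
for a global gauge invariant function $\psi$; for compact $\cq$ this is due to \'Alvarez L\'opez \cite{Al}. Conversely, (\ref{change}) realizes every such $\psi$.

For existence in this case we rely on the literature: there is an admissible metric whose $\kappa$ is gauge invariant and closed. This is Dom\'{\i}nguez's theorem \cite{Do} for compact $\cq$, and is contained in Nozawa's preprint \cite{No} otherwise. Neither result was used for A or B. The class of this $\kappa$ modulo (\ref{class}) is the \'Alvarez class. Together with B and (\ref{diff}), we arrive at the following alternative for complete admissible metrics.

\begin{enumerate}
\item[a)] {\it If the orbits are unbounded, the consistent Dirac Hamiltonians, acting on local gauge invariant functions, are exactly the operators $\hat h+Z$, with $Z$ an arbitrary gauge invariant section of $\nu$.}
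\item[b)] {\it If the orbits are bounded, they are exactly the operators (\ref{diff}) with $\kappa$ in the \'Alvarez class.}
\end{enumerate}

In particular, {\it a complete metric reproducing the reduced operator exists if and only if either the orbits are unbounded or the \'Alvarez class vanishes.}

\section{Application: Coset spaces of non-compact groups}

Let $\cq$ be a connected Lie group $\mathsf G$, and $\mathsf K$ a connected Lie subgroup of dimension $k\ge1$. An ${\rm Ad}\,\mathsf K$-invariant scalar product on $\mathfrak g/\mathfrak k$ defines a left invariant degenerate metric satisfying (\ref{first}). Its orbits are the left cosets of $\mathsf K$. The system is complete, because left invariant metrics are.

For a left invariant admissible metric, with orthonormal basis $U_\alpha$ of $\mathfrak k$, one has
\begin{equation}
\kappa(X)=\sum_\alpha\big\langle[X,U_\alpha],U_\alpha\big\rangle,\qquad X\perp\mathfrak k . \label{inv}
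\end{equation}
If $\mathsf K$ has compact closure we may take the complement of $\mathfrak k$ to be ${\rm Ad}\,\mathsf K$-invariant, and (\ref{inv}) vanishes. This covers the case treated in \cite{OP}.

In general no invariant metric will do. If $\mathsf K$ is normal, (\ref{inv}) is the trace of ${\rm ad}\,X$ on $\mathfrak k$, whichever invariant metric is chosen. For the group of dilations and translations of $\R^k$, with $\mathsf K$ the translations, this trace is not zero.

The remaining cases, in which $\mathsf K$ has non-compact closure, are precisely those covered by B. Thus {\it for every such pair $(\mathsf G,\mathsf K)$ there is a complete admissible metric with $\kappa=0$.} If $\mathsf K$ is closed and $V$ is bounded below, A gives the propagator on $\mathsf G/\mathsf K$ from that on $\mathsf G$. Unless $\mathsf K\cong\R$, it also realizes $L^2(\mathsf G/\mathsf K)$ as the subspace of normalizable solutions of the constraints.

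\section{Example: A hyperbolic torus bundle}

Both sides of the alternative can be seen on Carri\`ere's manifold \cite{Car}. Take a matrix in $SL(2,\mathbb Z)$ with eigenvalues $e^{\pm\tau}$, $\tau>0$, and let $x,y$ be linear coordinates along its eigendirections on the torus $T^2$. Let $\cq_0$ be the compact quotient of $\R\times T^2$ by $(s,x,y)\sim(s+\tau,e^{-\tau}x,e^\tau y)$, and
\begin{equation}
L=\tfrac12\big(\dot s^2+e^{2s}\dot x^2\big).
\end{equation}
The orbits are the $y$ lines. The section $X=\partial_s$ of $\nu$ is gauge invariant, with unit length and $\dv_gX=1$. If $\kappa$ were zero, $\sigma X$ would be a unit vector field of divergence one. Its flow would multiply the total volume by $e^t$, which is impossible. So no metric on $\cq_0$ reproduces the reduced operator.

Now use the same Lagrangian on $\cq=\cq_0\times\R$, so that the new coordinate $z$ is pure gauge. The orbit space and $\hat h$ are unchanged, but the orbits are unbounded. A metric of the kind promised by B is
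\begin{equation}
M=ds^2+e^{2s}dx^2+e^{-2s}dy^2+(dz-z\,ds)^2 .
\end{equation}
Its volume element is $ds\,dx\,dy\,dz$. The lifts $\sigma\partial_s=\partial_s+z\partial_z$ and $\sigma\partial_x=\partial_x$ have divergences $1$ and $0$, so $\kappa=0$. The proper function $\log(1+z^2)$ has gradient at most $2$, so $M$ is complete.

The flow argument applies to any complete metric of finite volume. It shows that in B, in contrast with A, finite volume cannot be demanded in general, even when the space of orbit closures is compact.

\section{Conclusions and Outlook}

The ambiguity of the Hamiltonian off the constraint surface, pointed out in \cite{OP}, is large enough to reconcile the two quantizations for every complete regular system. Consistency, normalizability of the physical states and agreement of the self-adjoint Hamiltonians can be achieved at once. The sole exception is normalizability for orbits that are lines, and the propagator formula (\ref{prop}) holds even there. For a general orbit space, the only obstruction to agreement of the operators is the \'Alvarez class of a system with bounded orbits.

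These are existence results. The metrics constructed are not canonical, and need not be invariant under a given group of gauge transformations. For non-regular systems we have compared the Hamiltonians as differential operators only, since the orbit space then carries no Riemannian measure with which to define a reduced Hilbert space. We have also assumed finitely many degrees of freedom and orbits of constant dimension. Configurations with stabilizers of varying dimension, and constraints quadratic in the momenta, would require further ideas.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We verify the two facts about bounded orbits used in section 6.

Let $u$ be the $M_0$ distance to an orbit closure $\overline\cO$, which is a compact union of orbits. A shortest geodesic to $\overline\cO$ is horizontal at its end, and hence everywhere by property i) of section 5. Moving it along an orbit by ii) shows that $u$ is constant on orbits. Locally $u$ is therefore a function of the $q^a$, and horizontal lifting of curves shows that it is $1$-Lipschitz for $g$. It is then $1$-Lipschitz for every admissible metric. As $u$ is proper, every admissible metric is complete.

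Next let $M$ and $M'$ be consistent, with $\mu'=f\mu$. By Molino's structure theorem \cite{Mol}, the closures of the orbits lifted to the orthonormal frame bundle of $\nu$ are the fibres of an $O(n)$-equivariant fibre bundle. Here they are compact. Average over them, using $\mu$ and the Haar measure of $O(n)$. This gives a smooth gauge invariant $\bar f>0$ with $\int vf\mu=\int v\bar f\mu$ for all gauge invariant $v$ of compact support. Averaging bump functions likewise gives gauge invariant cutoffs $\rho\ge0$, of compact support and positive at any given point.

Let $X$ be a gauge invariant section of $\nu$ with compact support. Integrate (\ref{kappa}), first for $M'$ and $X$, and then for $M$ and $\bar fX$:
\begin{equation}
\int\bar f\,\big(\dv_gX-\kappa'(X)\big)\,\mu=0,\qquad
\int\big(\bar f\dv_gX+d\bar f(X)-\bar f\kappa(X)\big)\,\mu=0 .
\end{equation}
Subtracting, we get $\int\alpha(X)\,\mu=0$ for the gauge invariant form $\alpha=d\bar f+\bar f(\kappa'-\kappa)$. The choice $X^a=\rho\,g^{ab}\alpha_b$ forces $\alpha=0$. This is (\ref{class}) with $\psi=\log\bar f$.

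\end{document}
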